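# A Short Proof of the Fine-Grained Dichotomy for Regular Expression Pattern Matching and Membership

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schepper (ESA 2020) divided the hard types of homogeneous regular expressions into two classes. For one class the classical $O(nm)$ running time can be improved by a factor $2^{\Omega(\sqrt{\log\min(n,m)})}$. For the other, the Formula-SAT Hypothesis permits only polylogarithmic savings. We give a short proof of both halves. A formula is flattened into a list of intervals, and ten of the eleven lower bounds then follow from one binary construction and a table of substitutions. The eleventh uses the same list. No depth reduction is needed, and every lower bound improves to $nm/\log^{13+\varepsilon}n$. The four upper bounds follow from one deterministic algorithm.

## 1 Introduction

Regular expressions describe sets of strings by alternative $\mid$, concatenation $\circ$, Kleene plus $+$ and Kleene star $\star$. Given a text $t$ of length $n$ and an expression, or *pattern*, $p$ of size $m$, *membership* asks whether $t$ lies in the language $\mathcal L(p)$. *Pattern matching* asks whether some substring of $t$ does.

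Thompson's algorithm solves both problems in time $O(nm)$ [Tho68]. Myers [Mye92], Bille and Thorup [BT09], and Bille and Gørtz [BG26] saved logarithmic factors, by now almost $\log^2n$. Backurs and Indyk [BI16] and Bringmann, Grønlund and Larsen [BGL17] studied *homogeneous* patterns, which use one operation per level of the parse tree. They showed that each type of such patterns is either solvable in strongly subquadratic time or hard under SETH. Abboud and Bringmann [AB18] addressed logarithmic factors: for general patterns they excluded time $O(nm/\log^{7+\varepsilon}n)$ under the following hypothesis.

**Hypothesis 1.1 (Formula-SAT Hypothesis, FSH [AB18]).** For all $\delta,\varepsilon>0$, satisfiability of De Morgan formulas with $\nu$ variables and size at most $\nu^{3+\delta}$ cannot be decided in time $O(2^\nu/\nu^\varepsilon)$ on the Word-RAM.

The recently announced refutation of SETH (see [Agg26] for an account) does not refute FSH [BG26]. Nothing below depends on SETH.

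Schepper [Sch20] determined which of the hard types allow more than polylogarithmic savings. We reprove his main theorem in a slightly stronger form.

**Theorem 1.2.** For texts of length $n$ and patterns of size $m$:

1. Pattern matching for the types ${\mid}{\circ}{\mid}$ and ${\mid}{\circ}{+}$, and membership for the types ${+}{\mid}{\circ}{\mid}$ and ${+}{\mid}{\circ}{+}$, can be solved deterministically in time $nm/2^{\Omega(\sqrt{\log\min(n,m)})}$ over any alphabet.
2. Assume FSH. Then pattern matching and membership for the types ${\circ}{\mid}{+}$, ${\circ}{\mid}{\circ}$, ${\circ}{+}{\mid}$, ${\circ}{+}{\circ}$ and ${\circ}{\star}$, and membership for the type ${\mid}{+}{\mid}{\circ}$, have complexity $\Theta(nm/\operatorname{poly}\log n)$. Precisely, none of them can be solved in time $O(nm/\log^{13+\varepsilon}n)$ for any $\varepsilon>0$, even over an alphabet of five symbols.

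The upper side of part 2 is given by the general algorithms above. The exponents obtained in [Sch20] are $72,81,27,72,76$ and $17$, in the order in which the types are listed.

**What is simpler.** The only earlier proof we know of is Schepper's. For each type starting with $\circ$, it recursively builds two texts and two patterns per gate, with an OR gadget adapted to the type. Their size grows exponentially with the depth, so the formula must first be rebalanced. The proof also uses two outer OR constructions, five reductions from matching to membership, and a separate recursive construction for ${\mid}{+}{\mid}{\circ}$.

Here the only induction on formulas is Lemma 4.3, which concerns intervals and does not mention strings. The five types differ only in their row of Table 1. On the algorithmic side, the same two subroutines serve all four problems. We need neither randomisation nor the near-linear matching algorithms for ${\circ}{\mid}$ and ${\circ}{+}$. We keep the orthogonal vectors algorithm of Chan and Williams [CW21] and include its proof.

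**What is borrowed.** The split into large and small sub-patterns, the use of orthogonal vectors for the small ones, and the padding in Section 5.1 come from [Sch20]. Run-length encoding, and selecting a pair by repeating one list and forcing a change of alignment, appear in [BI16, Sch20]. Lemma 3.3 is Abrahamson's method of frequent and rare symbols [Abr87], and Lemma 3.4 uses the Chinese remainder sieve [EGH07]. The reversed order in our OR rule is related to the crossing gadget for LCS in [AB18]. Storing a state in the place where a dictionary word cuts a separator is done in [Sch20] for three states and in [BGKL24] for automata.

Section 2 fixes notation and Section 3 gives the algorithm. Sections 4 and 5 prove the lower bounds for pattern matching and for membership.

## 2 Preliminaries

**Regular Expressions.** A pattern is a rooted tree with symbols at the leaves and operations at the inner nodes, where $\mid$ and $\circ$ have arbitrary arity. Its *size* is the number of nodes. It is *homogeneous* if inner nodes on the same level carry the same operation. Its *type* lists these operations from the root downwards. Leaves may occur on any level. We write $\mathcal M(p)=\Sigma^*\mathcal L(p)\Sigma^*$ and $[k]=\{1,\dots,k\}$. All intervals consist of integers.

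**Hypothesis.** A De Morgan formula $F$ is a binary tree of AND and OR gates with literals at the leaves. Its size $s$ is the number of leaves. We may assume that $s\ge2$ and that the number $\nu$ of variables is even. Put $N=2^{\nu/2}$. Let $a_1,\dots,a_N$ be the assignments to the first half of the variables, and $b_1,\dots,b_N$ those to the second half.

We use the Word-RAM model of [AB18, Sch20]. In it, an operation on words of $\Theta(\nu)$ bits can be simulated with words of $\Theta(\log\nu)$ bits in time $\nu^{1+o(1)}$.

**Lemma 2.1.** Suppose that satisfiability of $F$ reduces in time $O(Ns^2\log s)$ to one instance of a matching or membership problem. Under FSH, this problem has no $O(nm/\log^{13+\varepsilon}n)$ time algorithm for any $\varepsilon>0$.

*Proof.* Let $s\le\nu^{3+\varepsilon/8}$. We have $n,m=O(Ns^2\log s)$. Including the change of word size, such an algorithm would decide satisfiability in time
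$$\nu^{1+o(1)}\cdot\frac{2^\nu s^4\log^2s}{\nu^{13+\varepsilon}}\le\frac{2^\nu}{\nu^{\varepsilon/2-o(1)}}.\qquad\square$$

**Batch-OV.** Put $\mu=\min(n,m)$, and let $\tilde O$ hide factors polynomial in $\log\mu$. In the upper bounds we assume that $\mu$ exceeds a suitable constant, since otherwise Thompson's algorithm suffices. Note that $n+m\le2nm/\mu$. The following lemma is proved in Appendix A.

**Lemma 2.2 (Batch-OV, after [AWY15, CW21]).** There is a constant $\kappa>0$ such that the following holds for $g=\lfloor2^{\kappa\sqrt{\log\mu}}\rfloor$. Let $U$ and $V$ be lists of $O(n)$ and $O(m)$ vectors in $\{0,1\}^d$, where $d\le g$. All $u\in U$ with $\langle u,v\rangle=0$ for some $v\in V$ can be found deterministically in time $\tilde O(nm/g)$.

## 3 Upper Bounds

Put $f=\lfloor g^{1/5}\rfloor$. Then $f=\mu^{o(1)}$, and $f$ grows faster than every power of $\log\mu$. Part 1 of Theorem 1.2 therefore follows from the next statement.

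**Theorem 3.1 (Upper Bounds).** The four problems in Theorem 1.2(1) can be solved deterministically in time $\tilde O(nm/\sqrt f)$.

The pattern is $p$ or $p^+$, where $p$ is an alternative of *sub-patterns* of type ${\circ}{\mid}$ or of type ${\circ}{+}$. Let
$$M=\{(i,j):0\le i<j\le n,\ t_{i+1}\cdots t_j\in\mathcal L(p)\}.$$
A *box* is a product $I\times J$ of nonempty intervals with $\max I<\min J$.

**Lemma 3.2.** A list of boxes with union $M$ can be computed in time $\tilde O(nm/\sqrt f)$.

*Proof of Theorem 3.1.* For pattern matching, test whether the list is nonempty.

For membership, call $j$ *reachable* if $t_1\cdots t_j\in\mathcal L(p)^*$. Position $0$ is reachable. A position $j>0$ is reachable iff some box has $j\in J$ and a reachable position in $I$.

Scan $j=1,\dots,n$, recording for each position the last reachable position up to it. At step $j$, first inspect the boxes with $\min J=j$. Activate those for which the record at $\max I$ is at least $\min I$. Now $j$ is reachable iff the largest $\max J$ among the boxes activated so far is at least $j$. Accept iff $n$ is reachable. The scan takes constant time per position and per box. $\square$

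To prove Lemma 3.2, we first rename the symbols. Sort the symbols of the shorter of $t$ and $p$, replace them everywhere by their ranks, and replace all other symbols by $\mu+1$. This takes time $\tilde O(n+m)$ and preserves the outcome of every comparison between a text symbol and a pattern symbol.

### 3.1 Large and Small Sub-Patterns

A *test* is either an explicit nonempty set $Y\subseteq[\mu+1]$, of size $|Y|$, or a *ray* $[k,\infty)$ with $k\ge1$, of size $k$. A *mask* is a sequence $(Y_1,\dots,Y_h)$ of tests. Its length is $h$, and its size is the sum of the sizes of its tests.

Fix a string $x$ of length at most $2n$ over $[\mu+1]$. The mask *occurs at offset $i$* if $0\le i\le|x|-h$ and $x_{i+j}\in Y_j$ for all $j\in[h]$.

**Lemma 3.3 (Large Masks).** All occurrences of one mask of size $z=O(m)$ can be found in time $\tilde O(n\sqrt z+z)$.

*Proof.* We may assume $h\le|x|$, so $h=O(\mu)$. For an explicit test put $E_j=Y_j$ and $c_j=1$. For a ray $[k,\infty)$ put $E_j=[k-1]$ and $c_j=-1$. The number of tests passed at offset $i$ is the number of rays plus
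$$\sum_{j:\ x_{i+j}\in E_j}c_j ,$$
so it suffices to compute these sums.

At most $\sqrt z$ symbols lie in more than $\sqrt z$ of the sets $E_j$. The contribution of one such symbol to all the sums is a convolution. It costs $\tilde O(n)$ by FFT on pieces of $x$ of length $2h$. For every position $y$ holding any other symbol, go through the at most $\sqrt z$ indices $j$ with $x_y\in E_j$ and add $c_j$ to the sum for offset $y-j$. $\square$

**Lemma 3.4 (Small Masks).** Given $O(m)$ masks of the same length $h$, each of size at most $f$, the offsets at which at least one of them occurs can be found in time $\tilde O(nm/f^5)$.

*Proof.* Let $\mathcal Z$ consist of the singletons $\{1\},\dots,\{f\}$ and all residue classes modulo primes up to $f^2$. Then $|\mathcal Z|\le f^4$.

We claim that if $\sigma\in[\mu+1]$ fails a test $Y$ of size at most $f$, then some $Z\in\mathcal Z$ contains $\sigma$ and is disjoint from $Y$. For a ray, take $Z=\{\sigma\}$. For an explicit set, the positive integer $\prod_{\tau\in Y}|\sigma-\tau|\le\mu^f$ has at most $f\log\mu$ prime divisors. By Chebyshev's bound there are $\Omega(f^2/\log f)$ primes up to $f^2$, so one of them does not divide it. Take the class of $\sigma$ modulo that prime.

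Now use vectors with coordinates $(j,Z)\in[h]\times\mathcal Z$. The vector of offset $i$ has a $1$ iff $x_{i+j}\in Z$. The vector of a mask has a $1$ iff $Y_j\cap Z=\emptyset$. By the claim, the two vectors share a $1$ iff some test fails at offset $i$. The dimension is at most $f^5\le g$, and the vectors are built in time $(n+m)f^{O(1)}=O(nm/f^5)$. Apply Lemma 2.2. $\square$

**Corollary 3.5.** Consider masks of total size $O(m)$, each carrying a label called its *shape*. Suppose that the shape determines the length, and that the masks of size at most $f$ have at most $4f^3$ shapes. Then all pairs (shape, offset) of occurrences can be listed, possibly with repetitions, in time $\tilde O(nm/\sqrt f)$.

*Proof.* Apply Lemma 3.3 to each mask of size $z>f$, and use $\sqrt z\le z/\sqrt f$. For the other masks, apply Lemma 3.4 once per shape. $\square$

It remains to choose masks and shapes so that the shape and offset of an occurrence determine a box.

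### 3.2 Patterns of Type ${\mid}{\circ}{\mid}$ and ${+}{\mid}{\circ}{\mid}$

Take $x=t$. Each sub-pattern is already a mask, and we let its shape be its length $h$. An occurrence at offset $i$ gives the box $\{i\}\times\{i+h\}$. Corollary 3.5 proves Lemma 3.2 for these types.

### 3.3 Patterns of Type ${\mid}{\circ}{+}$ and ${+}{\mid}{\circ}{+}$

Split the text into maximal runs, $t=\sigma_1^{\ell_1}\sigma_2^{\ell_2}\cdots$. Put $e_u=\ell_1+\dots+\ell_u$ and
$$x=\sigma_1,\ \min(\ell_1,\mu+1),\ \sigma_2,\ \min(\ell_2,\mu+1),\ \dots$$
In each sub-pattern, merge neighbouring factors with the same symbol. The $j$th of the resulting $h$ runs is either *exact*, with language $\tau_j^{k_j}$, or *flexible*, with language $\tau_j^{k_j}\tau_j^*$. Discard sub-patterns with some $k_j>n$. Now all $k_j\le\mu$, so capping the lengths in $x$ does not affect any test below.

For $h\ge2$ use the mask $(\{\tau_1\},Y_1,\dots,\{\tau_h\},Y_h)$. Here $Y_j=\{k_j\}$ if $1<j<h$ and run $j$ is exact, and $Y_j=[k_j,\infty)$ otherwise. These masks have total size at most $2m$.

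A match of the sub-pattern consists of a nonempty suffix of some text run $u+1$, the next $h-2$ runs, and a nonempty prefix of run $u+h$. Such a match exists iff the mask occurs at offset $2u$; odd offsets are ignored. The matches for this $u$ form the box $I\times J$ with
$$I=\begin{cases}\{e_{u+1}-k_1\}&\text{run 1 exact,}\\ [e_u,\ e_{u+1}-k_1]&\text{run 1 flexible,}\end{cases}\qquad 
J=\begin{cases}\{e_{u+h-1}+k_h\}&\text{run $h$ exact,}\\ [e_{u+h-1}+k_h,\ e_{u+h}]&\text{run $h$ flexible.}\end{cases}$$
Let the shape consist of $h$, $k_1$, $k_h$ and the two bits saying whether runs $1$ and $h$ are flexible. Corollary 3.5 then yields all these boxes.

Among the sub-patterns with $h=1$, remove duplicates by bucket sort. Their values $k_1$ sum to at most $m$, so $O(\sqrt m)$ of them remain for each symbol. For every $i<n$, go through those with symbol $t_{i+1}$, and let $e$ be the end of the text run containing position $i+1$. If $i+k_1\le e$, output $\{i\}\times\{i+k_1\}$ in the exact case and $\{i\}\times[i+k_1,e]$ in the flexible case. This takes time $O(n\sqrt m+m)=O(nm/\sqrt\mu)$ and completes the proof of Lemma 3.2. $\square$

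## 4 Lower Bounds for Pattern Matching

**Theorem 4.1.** Under FSH, pattern matching for each of the types ${\circ}{\mid}{+}$, ${\circ}{\mid}{\circ}$, ${\circ}{+}{\mid}$, ${\circ}{+}{\circ}$, ${\circ}{\star}$ has no $O(nm/\log^{13+\varepsilon}n)$ time algorithm for any $\varepsilon>0$, even over three symbols.

We treat the five types together. A *template* is a concatenation of *items* $0$, $1$, $?$ and $\mathsf S_k$ with $k\ge2$. The item $?$ matches either bit. The *slide* $\mathsf S_k$ has two readings:

- read *strictly*, it matches only $1$ and $1^k$;
- read *loosely*, it matches every word in $1^+$.

In the size of a template, $\mathsf S_k$ counts $k$ and every other item counts $1$.

**Lemma 4.2.** From $F$ we can construct, in time $O(Ns^2)$, a binary text $t$ and a template $P$, both of size $O(Ns^2)$, such that:

- (a) If $F$ is satisfiable, then $P$ strictly matches a substring of $t$.
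- (b) If $P$ loosely matches a substring of $t$, then $F$ is satisfiable.

**Table 1.** Substitutions for the five types. In the last three rows, a final $\#$ is appended to both text and pattern.

| Type | $0$ | $1$ | $?$ | $\mathsf S_k$ |
|---|---|---|---|---|
| ${\circ}{\mid}{+}$ | $0$ | $1$ | $(0\mid1)$ | $(1\mid1^+)$ |
| ${\circ}{\mid}{\circ}$ | $0$ | $1$ | $(0\mid1)$ | $(1\mid1^k)$ |
| ${\circ}{+}{\mid}$ | $\#0$ | $\#1$ | $\#(0\mid1)^+$ | $\#(\#\mid1)^+$ |
| ${\circ}{+}{\circ}$ | $\#11$ | $\#1$ | $\#1^+$ | $(\#1)^+$ |
| ${\circ}{\star}$ | $\#0$ | $\#$ | $\#0^*$ | $\#\#^*$ |

*Proof of Theorem 4.1.* Substitute the bits of $t$ and the items of $P$ according to Table 1. This gives a text $\hat t$ and a pattern $\hat P$ of the required type, larger only by a constant factor. We claim that
$$P\text{ strictly matches a substring of }t\ \Longrightarrow\ \hat t\in\mathcal M(\hat P)\ \Longrightarrow\ P\text{ loosely matches a substring of }t.\tag{1}$$

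The first implication holds item by item. For the same reason, a strict match of all of $t$ gives $\hat t\in\mathcal L(\hat P)$.

The second implication is immediate in the first two rows. In the other rows, the code of a bit is $\#$ followed by a word without $\#$. Every word matched by the image of an item starts with $\#$, and $\hat P$ ends with $\#$. So in any match, the image of each item reads a nonempty sequence of complete codes. Among such sequences, the images of $0$ and $1$ match only their own code, the image of $?$ matches only a single code, and the image of a slide matches only repetitions of the code of $1$.

By (1) and Lemma 4.2, $\hat t\in\mathcal M(\hat P)$ iff $F$ is satisfiable. Apply Lemma 2.1. $\square$

### 4.1 Encoding the Formula

Number the leaves of $F$ by $1,\dots,s$ from left to right. The leaves of a subformula $G$ form an interval $K(G)$. We define a list $\Lambda(G)$ of *entries*, each consisting of a subinterval of $K(G)$ and a label:
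$$\begin{aligned}
\Lambda(\text{leaf $\ell$ with literal }\lambda)&=(\{\ell\},\lambda),\\
\Lambda(G_1\wedge G_2)&=\Lambda(G_1),\ \Lambda(G_2),\\
\Lambda(G_1\vee G_2)&=\Lambda(G_1),\ (K(G_2),\mathsf{true}),\ (K(G_1),\mathsf{true}),\ \Lambda(G_2).
\end{aligned}$$
The aim will be to cover the leaves from left to right by entries with true labels. An OR gate offers to cover either child for free. The two offers come in the wrong order, so only one of them can be taken.

Let $I_1,\dots,I_R$ be the intervals of $\Lambda(F)$, and note that $R<3s$. An entry is *open* under an assignment if its label is true.

**Lemma 4.3.** For every assignment, the following are equivalent.

- (i) $F$ is true.
- (ii) There are open entries $r_1<\dots<r_k$ whose intervals partition $[s]$ from left to right.
- (iii) There is a nondecreasing map $\rho:[s]\to[R]$ such that, for every $\ell$, entry $\rho(\ell)$ is open and $\ell\in I_{\rho(\ell)}$.

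*Proof.* Clearly (ii) implies (iii). We prove the other two implications by induction for all subformulas $G$, with $K(G)$ and $\Lambda(G)$ in place of $[s]$ and $\Lambda(F)$. Both are trivial for leaves.

(i)⇒(ii). For an AND gate, concatenate the partitions of the two children. For an OR gate with $G_1$ true, follow the partition for $G_1$ by the entry $(K(G_2),\mathsf{true})$. If instead $G_2$ is true, put $(K(G_1),\mathsf{true})$ before the partition for $G_2$.

(iii)⇒(i). For an AND gate, $\rho$ must map $K(G_i)$ into $\Lambda(G_i)$ for both $i$, so both children are true. For an OR gate, $\rho$ cannot use both middle entries, because it would then send a leaf of $G_2$ to an earlier entry than a leaf of $G_1$. If $(K(G_i),\mathsf{true})$ is unused, then $\rho$ maps $K(G_i)$ into $\Lambda(G_i)$, so $G_i$ is true. $\square$

A half-assignment *blocks* an entry if the label is a literal in its half of the variables and it makes that literal false. An entry is open under $(a,b)$ iff neither $a$ nor $b$ blocks it.

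### 4.2 Final Reduction

**The Text.** The text is a matrix written row by row. It has $w=2s+2$ columns, numbered $0,\dots,2s+1$.

For a half-assignment $a$ and $r\in[R]$, the row $T_r(a)$ has a $1$ in every even column. Unless $a$ blocks entry $r$, it also has a $1$ in column $2\ell-1$ for each $\ell\in I_r$. All its other bits are $0$. The *check row* is $C=1\,0^{2s-1}\,1\,0$, and the *group* of $a$ is $C\,T_1(a)\cdots T_R(a)$. The text $t$ is the concatenation of the groups of
$$a_1,\dots,a_N,\ a_1,\dots,a_N.$$

**The Template.** A *step* is a template $X\,?^{w-1}$, where $X$ is $1$ or a slide. For a half-assignment $b$, let $Q(b)$ consist of $R$ steps. The $r$th step has $X=1$ if $b$ blocks entry $r$, and $X=\mathsf S_{2|I_r|+1}$ otherwise. Put
$$P=C\ \ Q(b_1)\ \ 1\,?^{w-1}\ \ Q(b_2)\ \ 1\,?^{w-1}\ \cdots\ 1\,?^{w-1}\ \ Q(b_N)\ \ 101 .$$
Both $t$ and $P$ have size $O(Ns^2)$ and can be written down in that time.

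Every row ends with $0$, so a slide never crosses into the next row. Under either reading, a step therefore behaves as follows.

> If the step starts in column $c$, then $X$ reads ones in columns $c,\dots,c'$ of the current row, for some $c'\ge c$. The match continues in column $c'$ of the next row.

We say that the step *moves* from $c$ to $c'$. If $X=1$, then $c'=c$.

For example, let $F=(x\vee y)\wedge z$ and let $a$ block nothing. The underlined bits show a passage from column $0$ to column $2s$ that uses $y$ and $z$.
$$\begin{array}{ll}
(\{1\},x)&\underline{1}1101010\\
(\{2\},\mathsf{true})&\underline{1}0111010\\
(\{1\},\mathsf{true})&\underline{111}01010\\
(\{2\},y)&10\underline{111}010\\
(\{3\},z)&1010\underline{111}0
\end{array}$$

*Proof of Lemma 4.2.* (a) Let $F(a_i,b_j)$ be true. Match the initial $C$ to the check row of group $h\in[N]$, where $h\equiv i-j+1\pmod N$. Then $Q(b_j)$ runs over the rows $T_r(a_i)$, and the match ends in group $h+N\le2N$.

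Take the entries given by Lemma 4.3(ii). For each of them, with interval $I_r=[c+1,c']$, let step $r$ of $Q(b_j)$ move from $2c$ to $2c'$. This is a strict match, because neither $a_i$ nor $b_j$ blocks the entry. Together these steps move from $0$ to $2s$.

Let every other step of $P$ stay in its column. This is possible because the column is always even, and is $0$ or $2s$ in the check rows. The final $101$ then starts in column $2s$ of a check row, where it matches.

(b) The word $000$ occurs in $t$ only inside check rows, so the initial $C$ is matched to a check row. Each step advances by one row. Hence every $Q(b_j)$ runs over the rows $T_1(a),\dots,T_R(a)$ of one group, and the item $1$ after it is read in the next check row. That item must be in column $0$ or $2s$. After $Q(b_N)$ it must be in column $2s$, since a check row begins with $100$ and not with $101$.

As $Q(b_1)$ starts in column $0$, some $Q(b)$ moves from $0$ to $2s$ on the rows of some $a$. For $\ell\in[s]$, let $\rho(\ell)$ be the first of its steps that reaches a column at least $2\ell-1$. The map $\rho$ is nondecreasing. Step $\rho(\ell)$ changes the column, so it contains a slide, and $b$ does not block entry $\rho(\ell)$. This slide reads a $1$ in column $2\ell-1$. So $\ell\in I_{\rho(\ell)}$, and $a$ does not block the entry either. By Lemma 4.3, $F(a,b)$ is true. $\square$

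## 5 Lower Bounds for Membership

### 5.1 Reducing Pattern Matching to Membership

**Theorem 5.1.** Theorem 4.1 also holds for membership.

*Proof.* Take $t$ and $P$ from Lemma 4.2, let $L=|t|$, and put
$$t'=1^{2L}\,t\,1^{2L},\qquad P'=(\mathsf S_2)^L\ ?^L\ P\ ?^L\ (\mathsf S_2)^L .$$
Both have size $O(Ns^2)$. Apply Table 1 to obtain $\hat t'$ and $\hat P'$.

If $F$ is satisfiable, then $P$ strictly matches some substring $t_{i+1}\cdots t_j$. Let $(\mathsf S_2)^L$ read $1^{L+i}$, let $?^L$ read $1^{L-i}t_1\cdots t_i$, and treat the suffix symmetrically. So $P'$ strictly matches all of $t'$, and $\hat t'\in\mathcal L(\hat P')$.

Conversely, let $\hat t'\in\mathcal L(\hat P')$. The proof of (1) applies to any text and template, so $P'$ loosely matches a substring of $t'$. At least $2L$ bits are read on each side of $P$. Hence $P$ is matched inside $t$, and $F$ is satisfiable. Apply Lemma 2.1. $\square$

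### 5.2 Patterns of Type ${\mid}{+}{\mid}{\circ}$

**Theorem 5.2.** Under FSH, ${\mid}{+}{\mid}{\circ}$-membership has no $O(nm/\log^{13+\varepsilon}n)$ time algorithm for any $\varepsilon>0$, even over five symbols.

*Proof.* Encode entry $r$ of $\Lambda(F)$ as $c_r=2\operatorname{bin}(r)\,2$, where $\operatorname{bin}(r)$ is its binary representation. The *group* of $a$ now lists, in increasing order of $r$, the codes of the entries that $a$ does not block, followed by the symbol $3$. Let $z$ be the concatenation of the groups of $a_1,\dots,a_N$.

For a nonempty word $u=u_1\cdots u_k$ over $\{0,1,2,3\}$ and *states* $0\le i,j\le s$, write
$$\langle i,u,j\rangle=\#^{s-i}\,u_1\,\#^s\,u_2\,\#^s\cdots\#^s\,u_k\,\#^j .$$
The text is $t=\langle0,z,s\rangle$. For a half-assignment $b$, let $D(b)$ be the alternative of the following words:

1. $\langle i,\sigma,i\rangle$ for $0\le i\le s$ and $\sigma\in\{0,1,2\}$;
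2. $\langle0,3,0\rangle$ and $\langle s,3,s\rangle$;
3. $\langle\min I_r-1,\ c_r,\ \max I_r\rangle$ for every entry $r$ that $b$ does not block.

The pattern is $D(b_1)^+\mid\dots\mid D(b_N)^+$. Text and pattern have size $O(Ns^2\log s)$ and can be written down in that time.

Every maximal run of $\#$ in $t$ has length exactly $s$. So if $\langle i,u,j\rangle$ is followed by $\langle i',u',j'\rangle$ in a factorisation of $t$, then $j=i'$. Likewise, the first state is $0$ and the last is $s$. Thus $t\in\mathcal L(D(b)^+)$ iff $z$ can be read from state $0$ to state $s$, where each word $\langle i,u,j\rangle$ of $D(b)$ serves as a transition from $i$ to $j$ that reads $u$.

Suppose that $F(a,b)$ is true. Stay in state $0$ until the group of $a$. Within this group, use transitions of the third kind for the entries given by Lemma 4.3(ii), and keep the state on all other symbols. This reaches state $s$ before the group's final $3$. Stay in state $s$ afterwards.

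Conversely, suppose that $z$ can be read from $0$ to $s$ using $D(b)$. The state is $0$ or $s$ at every symbol $3$, so it goes from $0$ to $s$ within the group of some $a$. Only transitions of the third kind change the state. Those used in this group belong to entries that $b$ does not block. Their codes occur in the group, so $a$ does not block them either, and they come in increasing order. Their intervals partition $[s]$ from left to right. By Lemma 4.3, $F(a,b)$ is true.

Apply Lemma 2.1. $\square$

Theorems 3.1, 4.1, 5.1 and 5.2 together prove Theorem 1.2.

## A Proof of the Batch-OV Lemma

We follow Chan and Williams [CW21], with a product truncated modulo a power of two in place of their modulus-amplifying polynomials. Two classical results are used.

- **Small-bias sets [AGHP92].** Given $d$ and $0<\eta<1$, one can construct in time $\operatorname{poly}(d/\eta)$ a nonempty multiset $\Gamma$ of vectors in $\{0,1\}^d$ such that $\bigl|\sum_{\gamma\in\Gamma}(-1)^{\langle\gamma,y\rangle}\bigr|\le\eta|\Gamma|$ for every nonzero $y\in\{0,1\}^d$.
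- **Rectangular matrix multiplication ([Cop82]; see also [Wil18, CW21]).** If $D\le K^{0.1}$, a $K\times D$ and a $D\times K$ integer matrix with $O(\log K)$-bit entries can be multiplied in time $K^2\operatorname{poly}\log K$.

*Proof of Lemma 2.2.* Take $\eta=1/(3g)$, so that $|\Gamma|=g^{O(1)}$. Split $V$ into $O(m/g)$ parts of at most $g$ vectors each. For each part $W$, define the multilinear polynomial
$$\Phi_W(u)=\sum_{v\in W}\ \sum_{\gamma\in\Gamma}\ \prod_{i=1}^d(1-2\gamma_iv_iu_i).$$
For $u\in\{0,1\}^d$ the product equals $(-1)^{\sum_i\gamma_iv_iu_i}$. A vector $v$ orthogonal to $u$ therefore contributes $|\Gamma|$, and any other $v$ contributes at most $\eta|\Gamma|$ in absolute value. So $\Phi_W(u)>|\Gamma|/2$ iff $W$ contains a vector orthogonal to $u$.

Since $|\Phi_W(u)|\le g|\Gamma|$, it suffices to compute this value modulo $2^\lambda$ for some $\lambda=O(\log g)$. The coefficient of a monomial $\prod_{i\in X}u_i$ is $(-2)^{|X|}$ times the number of pairs $(v,\gamma)$ with $v_i=\gamma_i=1$ for all $i\in X$. Hence only monomials of degree less than $\lambda$ matter. Their number is
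$$D\le(d+1)^\lambda\le2^{O(\kappa^2\log\mu)}\le\mu^{0.05}$$
if $\kappa$ is small enough.

The required values are, modulo $2^\lambda$, the entries of one matrix product. Its factors are an $O(n)\times D$ matrix of monomial values and a $D\times O(m/g)$ matrix of coefficients reduced modulo $2^\lambda$. Both can be built in time $(n+m)Dg^{O(1)}=O(nm/g)$. Put $K=\lceil\sqrt\mu\rceil$, which is at most $\min(n,m/g)$. The product splits into $O(nm/(gK^2))$ products of a $K\times D$ by a $D\times K$ matrix, and each of these takes time $\tilde O(K^2)$. $\square$
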